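\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\con}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\cop}[1]{\langle #1\,|\ \rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Cohomology and obstructions: a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Obstructions to deforming a compact K\"ahler manifold annihilate its
cohomology. We prove this theorem of Clemens, over an arbitrary Artinian
base, by exhibiting contraction with the obstruction class as a connecting
homomorphism and counting dimensions. The same count gives his theorems on
submanifolds and on pairs.
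\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of Clemens' paper \cite{C}, often
called the Kodaira principle, and of its companions for submanifolds and for
pairs. All three come from one observation:

\begin{quote}
A Kuranishi datum, integrable or not, changes the de Rham differential by a
conjugation, and so leaves the size of its cohomology unchanged. An
obstruction acting nontrivially on Dolbeault cohomology would cancel
Dolbeault classes in pairs. A compact K\"ahler manifold has no Dolbeault
classes to spare.
\end{quote}

Let $M_0$ be a compact K\"ahler manifold. The two principal statements are
the following.

\begin{quotation}
Case One (\cite[Theorem 10.1]{C}; Theorem \ref{main} below): Every
obstruction to deforming $M_0$ pairs to zero with every class under
\[
H^2(T_{M_0})\otimes H^{p,q}(M_0)\rightarrow H^{p-1,q+2}(M_0).
\]

Case Two (\cite[Theorem 12.1]{C}; Theorem \ref{semi} below): Let
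$Y_0\subseteq M_0$ be a compact submanifold and $M/\Delta$ a deformation of
$M_0$ along which
\[
K=\ker\left(H^r(M_0)\rightarrow H^r(Y_0)\right)
\]
remains a sub-Hodge structure. Then every obstruction to deforming $Y_0$
inside $M/\Delta$ contracts $K^{p,q}$ to zero in $H^{p-1,q+1}(Y_0)$.
\end{quotation}

\noindent
We also prove the theorem for the pair $(M_0,Y_0)$ \cite[Theorem 14.1]{C}.
The curvilinear variant for non-compact $Y_0$ \cite[Theorem 13.1]{C} is a
separate computation and is not treated here.

Case Two goes back to Kodaira--Spencer and Bloch \cite{B}; see also
\cite{R2,BF,M2,P}. Case One is due also to Ran \cite{R1}, and has two
standard proofs. The first is that of \cite{C}, refined by Wan and Xia
\cite{WX}. It extends a given form along the deformation, by Deligne's theorem
\cite{D} or order by order, and then compares the failure of the next
extension with the obstruction. The second is due to Manetti and his
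collaborators \cite{M1,FM,IM,M3}. It uses the Cartan identities to construct
an $L_\infty$-morphism from the Kodaira--Spencer algebra to a homotopy abelian
algebra, and then appeals to the functoriality of obstructions.

Our proof of Case One extends no form and constructs no morphism. It needs no
Lie derivatives, Cartan identities, Green operators, $\partial\db$-lemma or
base change theorem. It consists of computing $d(dz^i+\xi^i)$, writing down one
chain of subcomplexes, and using the numerical identity
\begin{equation}
\sum\nolimits_{p,q}h^{p,q}(M_0)=\sum\nolimits_r b_r(M_0). \label{hodge}
\end{equation}
For an arbitrary compact complex manifold it bounds the rank of contraction
with an obstruction by a multiple of the difference of the two sides of
(\ref{hodge}).

The closest antecedent is Deligne's comparison of lengths in
\cite[Th\'eor\`eme 5.5]{D}, which is made over a ring where the deformation
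exists. What is new here is to count over the larger ring, where it may not
exist, with a filtration that places the source and the target of the
contraction next to each other. The coarse steps $U^p$ of that filtration have
the shape of the crystalline filtration on the de Rham complex of a thickening
\cite[\S7]{BO}; derived de Rham cohomology over the larger ring is also the
setting of Pridham's work on semiregularity \cite{P}. Lemma \ref{twist} is a
weak form of a known conjugation formula (\cite[\S8]{C},
\cite[Theorem 3.4]{LRY}), and we prove the little that we need.

Part \ref{one} sets up the twisted differential and the count. Part \ref{two}
deduces the three theorems; Case One depends only on
\S\S\ref{obs}--\ref{annih}. From \cite{C} we take only the classical
descriptions of the obstruction classes that appear in the statements.

Our notation is as follows. We write $A^{p,q}(M_0)$ for the smooth
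$(p,q)$-forms and
\[
F^p=\bigoplus\nolimits_{p'\geq p}A^{p',*}(M_0)
\]
for the Hodge filtration. Contraction with
$\chi=\sum_i\chi^i\otimes\partial/\partial z^i\in A^{0,k}(T_{M_0})$ is the
derivation of degree $k-1$ given by
\[
\con{\chi}{\omega}=\sum\nolimits_i\chi^i\wedge
\iota_{\partial/\partial z^i}\,\omega .
\]
For a complex $C$ we put $h(C)=\sum_r\dim H^r(C)$. Tensor products,
dimensions and ranks are taken over $\C$.

\part{Kuranishi data and filtrations}\label{one}

\section{The obstruction class}\label{obs}

Throughout, $R$ is a local Artinian $\C$-algebra with residue field $\C$ and
maximal ideal $\m$, and $J\subseteq\m$ is an ideal with
\[
\m J=0.
\]
In \cite{C} one has $R=\C[[t]]/\m\fA$ and $J=\fA/\m\fA$ for an ideal $\fA$. If
that ring is not Artinian, divide it by $\m^N$ for large $N$. By the
Artin--Rees lemma this does not change $J$, so no generality is lost.

For $\xi\in A^{0,1}(T_{M_0})\otimes\m$ put
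\[
\theta=\theta(\xi)=\db\xi-\tfrac12[\xi,\xi].
\]
In holomorphic coordinates its components are
\begin{equation}
\theta^i=\db\xi^i-\sum\nolimits_j\xi^j\wedge
\frac{\partial\xi^i}{\partial z^j}. \label{theta}
\end{equation}
A deformation of $M_0$ over $R/J$ is given by a Kuranishi datum $\xi$ such that
\begin{equation}
\theta(\xi)\in A^{0,2}(T_{M_0})\otimes J. \label{datum}
\end{equation}
The form $\theta$ is then $\db$-closed, and
\[
\{\theta\}\in H^2(T_{M_0})\otimes J
\]
is the obstruction to extending the deformation over $R$ (see \cite{GM} or
\cite[\S3]{M1}). Up to the factor $-2$, it is the class denoted $[\xi,\xi]$ in
\cite[\S9]{C}.

\section{The twisted differential}

Since $\cop{\xi}$ is a nilpotent derivation of degree $0$, its exponential is
an automorphism of the sheaf of algebras of $R$-valued forms. It fixes the
forms of type $(0,q)$, and
\[
e^{\pm\cop{\xi}}dz^i=dz^i\pm\xi^i .
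\]
Define
\[
D_\xi=e^{-\cop{\xi}}\circ d\circ e^{\cop{\xi}} .
\]
Being conjugate to $d$, this is a differential on $A^*(M_0)\otimes R$ whether
or not $\xi$ is integrable, and
\begin{equation}
h\left(A^*(M_0)\otimes R,D_\xi\right)=\dim R\cdot\sum\nolimits_r b_r(M_0).
\label{betti}
\end{equation}

\begin{lemma}\label{twist}
For every $\omega\in F^p$,
\[
(D_\xi-d)\,\omega\equiv\con{\theta(\xi)}{\omega}\mod F^p\otimes\m .
\]
\end{lemma}

\begin{proof}
The operator $P=D_\xi-d-\cop{\theta}$ is a derivation which vanishes modulo
$\m$. By (\ref{theta}),
\begin{align*}
D_\xi\,dz^i
&=e^{-\cop{\xi}}\Bigl(\db\xi^i+\sum\nolimits_j dz^j\wedge
\frac{\partial\xi^i}{\partial z^j}\Bigr)\\
&=\theta^i+\sum\nolimits_j dz^j\wedge\frac{\partial\xi^i}{\partial z^j},
\end{align*}
so $P(dz^i)\in F^1\otimes\m$. Locally $\omega$ is a sum of terms
$\alpha\wedge dz^{i_1}\wedge\dots\wedge dz^{i_p}$, and the Leibniz rule gives
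$P\omega\in F^p\otimes\m$.
\end{proof}

\section{The count}

Let $(E,d)$ be a complex of vector spaces, filtered by subcomplexes $F^p$ with
$F^p=E$ for $p\leq0$ and $F^p=0$ for large $p$. Put $\Gr^p=F^p/F^{p+1}$, and
assume that $h(\Gr E)=\sum_p h(\Gr^p)$ is finite. For an ideal $I\subseteq R$
we abbreviate $F^p\otimes I$ to $F^pI$.

Let $D$ be an $R$-linear differential on $E\otimes R$ such that
\begin{equation}
(D-d)F^p\subseteq F^p\m+F^{p-1}J\qquad\text{for all }p. \label{hyp}
\end{equation}
Reducing modulo $F^p\m$, the operator $D-d$ gives a map
$\Gr^p\rightarrow\Gr^{p-1}\otimes J$.

\begin{lemma}\label{count}
These maps induce maps $c_p:H^*(\Gr^p)\rightarrow H^{*+1}(\Gr^{p-1})\otimes J$,
and
\[
h(E\otimes R,D)+2\sum\nolimits_p\rank c_p\leq\dim R\cdot h(\Gr E).
\]
\end{lemma}

\begin{proof}
Put $I_k=\m^k+J$. Then $I_1=\m$, $\m I_k\subseteq I_{k+1}$, and $I_s=J$ for some
$s$. Define
\[
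\begin{array}{lclclcl}
U^p&=&F^{p+1}R&+&F^pR&+&F^{p-1}J,\\
V^p&=&F^{p+1}R&+&F^p\m&+&F^{p-1}J,\\
W^p_k&=&F^{p+1}R&+&F^pI_k.&&
\end{array}
\]
The chains
\[
U^p\supseteq V^p\supseteq W^p_1\supseteq\dots\supseteq W^p_s=U^{p+1}
\]
join to form a finite filtration of $U^0=E\otimes R$. Each term is stable
under $d$. By (\ref{hyp}) and $\m J=0$, the operator $D-d$ carries each term
into the next. So the terms are subcomplexes for $D$, and the successive
quotients
\begin{gather*}
U^p/V^p=\Gr^p,\qquad V^p/W^p_1=\Gr^{p-1}\otimes J,\\
W^p_k/W^p_{k+1}=\Gr^p\otimes(I_k/I_{k+1})
\end{gather*}
carry the differential induced by $d$. Each $\Gr^p$ occurs
$1+\dim J+\dim(\m/J)=\dim R$ times in all. The values of $h$ on the successive
quotients therefore add up to $\dim R\cdot h(\Gr E)$.

If $\omega\in F^p$ and $d\omega\in F^{p+1}$, then
$D\omega\equiv(D-d)\omega$ modulo $W^p_1$. Hence $c_p$ is the connecting
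homomorphism of
\[
0\rightarrow V^p/W^p_1\rightarrow U^p/W^p_1\rightarrow U^p/V^p\rightarrow0,
\]
and the long exact sequence gives
\[
h(U^p/W^p_1)=h(U^p/V^p)+h(V^p/W^p_1)-2\rank c_p .
\]
Now omit the terms $V^p$ from the filtration. Since $h$ is subadditive in short
exact sequences, $h(E\otimes R,D)$ is at most the sum of the values of $h$ on
the successive quotients of what remains. That sum is
$\dim R\cdot h(\Gr E)-2\sum_p\rank c_p$.
\end{proof}

\part{Vanishing of the pairings}\label{two}

\section{Obstructions annihilate cohomology}\label{annih}

\begin{theorem}\label{main}
Let $M_0$ be a compact complex manifold, and let $\{\theta\}$ be the
obstruction to extending over $R$ a deformation of $M_0$ over $R/J$. The rank
of
\[
\cop{\theta}:\bigoplus\nolimits_{p,q}H^{p,q}(M_0)\rightarrow
\bigoplus\nolimits_{p,q}H^{p-1,q+2}(M_0)\otimes J
\]
is at most
\[
\frac{\dim R}{2}\Bigl(\sum\nolimits_{p,q}h^{p,q}(M_0)
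-\sum\nolimits_r b_r(M_0)\Bigr).
\]
In particular, if $M_0$ is K\"ahler, then for every
$\omega_0\in H^{p,q}(M_0)$
\[
\con{\theta}{\omega_0}=0\in H^{p-1,q+2}(M_0)\otimes J .
\]
\end{theorem}

\begin{proof}
Take $E=A^*(M_0)$ and $D=D_\xi$, so that $\Gr^p=(A^{p,*}(M_0),\db)$. By
(\ref{datum}) and Lemma \ref{twist}, condition (\ref{hyp}) holds and $c_p$ is
contraction with $\theta$. Lemma \ref{count} and (\ref{betti}) give the bound,
which is zero in the K\"ahler case by (\ref{hodge}).
\end{proof}

Thus the K\"ahler condition may be replaced by degeneration of the Fr\"olicher
spectral sequence at $E_1$, as is known. For criteria in a single bidegree,
which we do not reprove, see \cite[Corollary 8.8.4]{M3} and \cite{WX}.

\begin{corollary}[Bogomolov--Tian--Todorov]
A compact K\"ahler manifold with trivial canonical bundle is unobstructed.
\end{corollary}

\begin{proof}
If $n=\dim M_0$, contraction with a holomorphic volume form is an isomorphism
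$H^2(T_{M_0})\rightarrow H^{n-1,2}(M_0)$.
\end{proof}

\section{Submanifolds}\label{sub}

From now on $M_0$ is compact K\"ahler and $Y_0\subseteq M_0$ is a compact
complex submanifold with normal bundle $N$. Pull-back of forms,
\[
\rho:A^*(M_0)\rightarrow A^*(Y_0),
\]
is surjective in each bidegree. We use the Hodge decomposition in the form:
$H^r=\bigoplus_{p+q=r}H^{p,q}$ for $M_0$ and for $Y_0$, compatibly with $\rho$,
and $H^{p,q}$ is naturally isomorphic to Dolbeault cohomology
\cite[\S\S6.1, 7.3]{V}.

Let $T_{Y_0|M_0}=\ker(T_{M_0}\rightarrow N)$. Its Dolbeault resolution
$A^{0,*}(T_{Y_0|M_0})$ consists of the elements of $A^{0,*}(T_{M_0})$ with zero
image in $A^{0,*}(Y_0,N)$. Such an element $\chi$ restricts to an element
$\chi_Y\in A^{0,*}(T_{Y_0})$, and
\begin{equation}
\rho\con{\chi}{\omega}=\con{\chi_Y}{\rho\omega}. \label{restrict}
\end{equation}
Let $\xi'\in A^{0,1}(T_{Y_0|M_0})\otimes\m$. Formula (\ref{theta}), in
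coordinates adapted to $Y_0$, shows that
\begin{equation}
\theta(\xi')\in A^{0,2}(T_{Y_0|M_0})\otimes\m,\qquad
\theta(\xi')_Y=\theta(\xi'_Y). \label{tangent}
\end{equation}

Now let $M/\Delta$ be a deformation of $M_0$ over a polydisk with coordinates
$t$, and let $R$ be a quotient of $\C[[t]]$. In a smooth trivialization of the
family, the $(1,0)$-forms of $M_t$ are spanned by the forms $dz^i+\xi^i(t)$,
where $\theta(\xi(t))=0$. Taking the Taylor series of $\xi(t)$, setting
$\bar t=0$ and passing to $R$, we obtain the Kuranishi datum $\xi$, with
$\theta(\xi)=0$.

Suppose that $Y_0$ deforms inside $M$ over $R/J$. In a trivialization adapted
to this deformation,
\begin{equation}
\xi=\xi'+\xi'',\qquad \xi'\in A^{0,1}(T_{Y_0|M_0})\otimes\m,\quad
\xi''\in A^{0,1}(T_{M_0})\otimes J. \label{split}
\end{equation}
The image of $\xi''$ in $A^{0,1}(Y_0,N)\otimes J$ represents the obstruction
in $H^1(N)\otimes J$ to extending the deformation of $Y_0$ over $R$
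\cite[\S11]{C}.

\section{The semiregularity theorem}

Let $K=\ker(H^r(M_0)\rightarrow H^r(Y_0))$ and $p+q=r$. The classes of
$K^{p,q}$ are exactly those represented by $\db$-closed $(p,q)$-forms
$\omega_0$ with
\[
\rho\omega_0=0.
\]
Indeed, if $\rho\omega_0=\db\beta$, we may subtract $\db$ of an extension of
$\beta$ to $M_0$. For such a representative, (\ref{restrict}) shows that
$\rho\con{\xi''}{\omega_0}$ depends only on the image of $\xi''$ in
$A^{0,1}(Y_0,N)\otimes J$. This is the pairing of Case Two.

\begin{theorem}\label{semi}
In the situation of \S\ref{sub}, suppose that $K$ is a sub-Hodge structure of
$H^r(M_t)=H^r(M_0)$ for all small $t$. Then for every $\db$-closed
$(p,q)$-form $\omega_0$ with $p+q=r$ and $\rho\omega_0=0$,
\[
\{\rho\con{\xi''}{\omega_0}\}=0\in H^{p-1,q+1}(Y_0)\otimes J .
\]
\end{theorem}

\begin{proof}
We first express the hypothesis in terms of forms. By Kodaira and Spencer
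\cite{KS}, the $M_t$ carry K\"ahler metrics depending smoothly on small $t$,
and harmonic projection on $r$-forms depends smoothly on $t$, its rank $b_r$
being constant. Let $\kappa\in K^{p,q}$ be the class of $\omega_0$. Let
$\Omega(t)$ be the component of type $(p,q)$ of the harmonic representative
of $\kappa$ on $M_t$. It is smooth in $t$ and lies in $e^{\cop{\xi(t)}}F^p$. By
hypothesis its class is in $K$, so all periods of $\rho\Omega(t)$ vanish.
Taking Taylor series as in \S\ref{sub}, we get $\omega\in F^pR$, congruent to
$\Omega(0)$ modulo $\m$, such that
\begin{equation}
\rho\,e^{\cop{\xi}}\omega\quad\text{is $d$-exact.} \label{exact}
\end{equation}
Write $\omega_0=\Omega(0)+\db\beta$ with $\beta\in A^{p,q-1}(M_0)$. Since
$\theta(\xi)=0$, Lemma \ref{twist} gives $D_\xi\beta\equiv d\beta$ modulo
$F^p\m$. Adding $D_\xi\beta$ to $\omega$ preserves (\ref{exact}), so we may
assume that
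\begin{equation}
\omega\equiv\omega_0\mod F^{p+1}+F^p\m . \label{lead}
\end{equation}

We now work on $Y_0$, with the differential $D_Y=D_{\xi'_Y}$. As
$\xi'\equiv\xi$ modulo $J$, the form $\theta(\xi'_Y)$ has coefficients in $J$
by (\ref{tangent}). So $D_Y$ satisfies (\ref{hyp}) by Lemma \ref{twist}.
Since $\m J=0$, we have $e^{\cop{\xi}}=e^{\cop{\xi'}}(1+\cop{\xi''})$, and
(\ref{restrict}) gives
\[
\eta:=e^{-\cop{\xi'_Y}}\rho\,e^{\cop{\xi}}\omega
=\rho\omega+\rho\con{\xi''}{\omega}.
\]
By (\ref{exact}), $\eta=D_Y\gamma$ for some
$\gamma\in A^{r-1}(Y_0)\otimes R$. Let $\eta_0$ be the reduction of $\eta$
modulo $\m$, a $d$-exact form. By (\ref{lead}) and $\rho\omega_0=0$,
\begin{equation}
\eta_0\in F^{p+1},\qquad
\eta-\eta_0\equiv\rho\con{\xi''}{\omega_0}\mod F^p\m . \label{eta}
\end{equation}

Adjoin to $A^*(Y_0)$ one generator $w$ of degree $r-1$, lying in $F^p$ but not
in $F^{p+1}$:
\[
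E=A^*(Y_0)\oplus\C w,\qquad dw=\eta_0,\qquad Dw=\eta,
\]
with $D=D_Y$ on forms. By (\ref{eta}), condition (\ref{hyp}) still holds, $w$
is a cocycle in $\Gr^p$, and $c_p\{w\}$ is the class in the statement. Put
$b=\sum_k b_k(Y_0)$. Then $h(\Gr E)=b+1$, by (\ref{hodge}) for $Y_0$. On the
other hand $D(w-\gamma)=0$, so
\[
(E\otimes R,D)=(A^*(Y_0)\otimes R,D_Y)\oplus R\,(w-\gamma).
\]
By (\ref{betti}), $h(E\otimes R,D)=\dim R\cdot(b+1)$. Lemma \ref{count} now
forces $c_p=0$.
\end{proof}

\section{Pairs}

A deformation of the pair $(M_0,Y_0)$ over $R/J$ is given by an element
$\xi'\in A^{0,1}(T_{Y_0|M_0})\otimes\m$ for which $\theta'=\theta(\xi')$ has
coefficients in $J$. The obstruction to extending it over $R$ is
\[
\{\theta'\}\in H^2(T_{Y_0|M_0})\otimes J .
\]
(In \cite[\S14]{C}, $\xi'$ is written $\xi-\varepsilon$.) Put
$\Omega^p_{Y_0|M_0}=\ker(\Omega^p_{M_0}\rightarrow\Omega^p_{Y_0})$.

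\begin{theorem}\label{pair}
For every $\omega_0\in H^q(\Omega^p_{Y_0|M_0})$,
\[
\con{\theta'}{\omega_0}=0\in H^{q+2}(\Omega^{p-1}_{Y_0|M_0})\otimes J .
\]
\end{theorem}

\begin{proof}
Take $E=\ker\rho$ with the induced filtration. Then $\Gr^p$ is the complex of
sections of a fine resolution of $\Omega^p_{Y_0|M_0}$. By (\ref{restrict}) and
(\ref{tangent}), contraction with $\xi'$ and with $\theta'$ preserves
$E\otimes R$. Hence $D=D_{\xi'}$ acts on $E\otimes R$ and is conjugate there to
$d$. By Lemma \ref{twist} it satisfies (\ref{hyp}), with $c_p=\cop{\theta'}$.

The long exact sequence of $\rho$ shows that $h(E)$ is the sum of the
dimensions of the kernel and cokernel of $\rho$ on de Rham cohomology.
Likewise $h(\Gr E)$ is the corresponding sum for Dolbeault cohomology. The two
agree by the Hodge decomposition. Thus
\[
h(E\otimes R,D)=\dim R\cdot h(E)=\dim R\cdot h(\Gr E),
\]
and every $c_p$ vanishes by Lemma \ref{count}.
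\end{proof}

\end{document}
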